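# Three-dimensional stability of the twin wall of cubic-tetragonal ferroelastics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, in a sufficiently stiff cubic-tetragonal ferroelastic, the planar twin wall is the unique state of least energy joining two variants. The competing displacements are three-dimensional, with any amplitude and any lateral period. The proof holds from the transition temperature down to the temperature where the spontaneous strain has grown by a factor of 8.5. Some stiffness is necessary: at every temperature other than the Barsch-Krumhansl temperature $T_{BK}$, the wall is unstable to corrugation if the shear modulus is small. For an isotropic gradient energy, the stability and instability thresholds both vanish as $(T-T_{BK})^2$. We also obtain closed-form upper and lower bounds on the three-dimensional wall energy.

---

Below its transition temperature $T_c$, a cubic-tetragonal ferroelastic such as In-Tl, Fe-Pd or Ni$_2$MnGa divides into domains of three tetragonal variants. The domains meet along twin walls in 110-type planes.

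Barsch and Krumhansl [1] found the wall profile at one temperature, $T_{BK}$. Curnoe and Jacobs [2] (CJ) treated all temperatures by assuming that the strains depend on one coordinate. They solved the resulting equations numerically, gave an upper bound on the energy, and suggested that it becomes exact at infinite stiffness. Later simulations [3] examined three-dimensional domain patterns.

These works do not show that the wall of least energy is one-dimensional, and optimal elastic interfaces need not be [4]. One-dimensionality has been proved for certain models with divergence-free fields [5]. Geng [6] classified the two-dimensional minimizers for the potential that occurs at $T_{BK}$, without elastic compatibility. At other temperatures the wall carries a tangential stress, which a nonplanar displacement might relieve.

Here we remove the one-dimensional assumption. We show that it gives the true minimum in stiff crystals and fails in crystals that are soft in shear.

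The next paragraphs define the energy and state three results, (A) to (C). We then derive the identity on which they rest and prove them in turn. The last paragraphs compare them with Ref. [2].

In terms of the small-strain tensor $\varepsilon$ of the displacement $\mathbf u$, the strains are
$$e_1=\frac{\operatorname{tr}\varepsilon}{\sqrt3},\qquad e_2=\frac{\varepsilon_{11}-\varepsilon_{22}}{\sqrt2},\qquad e_3=\frac{\varepsilon_{11}+\varepsilon_{22}-2\varepsilon_{33}}{\sqrt6},$$
and $(e_4,e_5,e_6)=(\varepsilon_{23},\varepsilon_{31},\varepsilon_{12})$. The free-energy density is that of CJ,
$$\mathcal F=\tfrac{A_1}2e_1^2+\tfrac{A_4}2(e_4^2+e_5^2+e_6^2)+\tfrac{A_2}2(e_2^2+e_3^2)-\tfrac{B_2}3(e_3^3-3e_2^2e_3)+\tfrac{C_2}4(e_2^2+e_3^2)^2+\mathcal F_{sg}.$$
Here $\mathcal F_{sg}$ is $\frac12d_2(\partial_3e_2)^2+\frac12d_3(\partial_3e_3)^2$ plus its two images under cyclic permutation of the axes. All coefficients are positive except possibly $A_2\propto T-T_0$. With $e_{30}$ the spontaneous strain, put
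$$b=\frac{B_2}{C_2e_{30}},\qquad \delta=2b-1,\qquad \lambda=\frac\delta{\sqrt2},\qquad \tau=\frac{T-T_0}{T_c-T_0}=\frac{9(b-1)}{2b^2}.$$
Then $T\le T_c$ means $0<b\le\frac32$, and $\delta$ has a simple zero at $T_{BK}$.

We measure strains in units of $e_{30}$ and energy densities in units of $C_2e_{30}^4$. The length unit is chosen so that $(d_2+3d_3)/4=1$. The scaled $A_1,A_4$ are called $a_1,a_4$, and
$$a=2a_1+\tfrac32a_4,\qquad \alpha=\min(3a_1,a_4),\qquad D=\tfrac14(3d_2+d_3)\in(\tfrac13,3).$$
Write $\eta=(f,g)=(e_2,e_3+\frac12)$, $s=f^2-\frac34$ and $n=(e_1,e_4,e_5,e_6)$, with $|n|_a^2=a_1e_1^2+a_4(e_4^2+e_5^2+e_6^2)$. The variants to be joined are $\eta=(\pm\sqrt3/2,0)$.

Let $X=(x_1+x_2)/\sqrt2$, $Y=(x_1-x_2)/\sqrt2$ and $Z=x_3$. A prime denotes $\partial_X$, and $\nabla_\parallel=(\partial_Y,\partial_Z)$. Measuring $\varepsilon$ from the mean of the two variants, we have
$$f=\sqrt2\,\varepsilon_{XY},\quad \sqrt6\,g=\varepsilon_{XX}+\varepsilon_{YY}-2\varepsilon_{ZZ},\quad 2e_6=\varepsilon_{XX}-\varepsilon_{YY},\quad e_4^2+e_5^2=\varepsilon_{XZ}^2+\varepsilon_{YZ}^2.\tag1$$
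The excess energy per unit area is
$$E=\int\left(U+\mathcal F_{sg}+\tfrac12|n|_a^2\right),\qquad U=\tfrac14(s+g^2-g)^2+b\left(sg+g^2-\tfrac13g^3\right).\tag2$$
Integrals and $L^2$ norms $\|\cdot\|$ are taken over $X$ and averaged over $(Y,Z)$, unless we are working on a single line. With $\mathsf D=\operatorname{diag}(1,D)$, the positive definite form $\mathcal F_{sg}$ is
$$\mathcal F_{sg}=\tfrac12\eta'\cdot\mathsf D\eta'+\tfrac{\sqrt3}4(d_3-d_2)(f'\partial_Yg+g'\partial_Yf)+\mathcal F_\parallel(\nabla_\parallel\eta).\tag3$$
It equals $\frac12|\nabla\eta|^2$ when $d_2=d_3$, the case computed in Refs. [2,3].

The planar walls of CJ have $n=g\,n_0$, where $n_0=(\sqrt2,0,0,\sqrt{3/2})$. They satisfy
$$f''=U_f,\qquad Dg''=U_g+ag.\tag4$$
The CJ trial wall $\mathbf u_0$ has $n=0$ and $\eta_0=(f_0,0)$, where $f_0=\frac{\sqrt3}2\tanh(\sqrt{3/8}\,X)$. Its energy is $W_0=\sqrt{3/8}$.

We call $\mathbf u$ *admissible* if $\mathbf u-\mathbf u_0$ is periodic in $(Y,Z)$, with any periods, and $\nabla(\mathbf u-\mathbf u_0)$ and $\nabla\eta$ are square integrable. Since the periods are arbitrary, this covers every compactly supported disturbance of a wall, including nuclei of the cubic phase or of the third variant. Our results are the following.

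**(A)** *If $d_2=d_3$, $-20\le\tau\le1$ and $\alpha\ge6\delta^2$, then the infimum over admissible displacements obeys*
$$W_0\left(1+\delta^2/2a\right)^{-1/2}\le\inf E\le W_0.\tag5$$

**(B)** *Fix $d_2/d_3$ and $b_1>b_*=(27-3\sqrt{65})/16$. There is a constant $C$ such that, for $b_1\le b\le\frac32$ and $\alpha\ge C$, Eqs. (4) have a solution $\eta_*=(f_*,g_*)$ that minimizes $E$ among all admissible displacements. Every minimizer has the strain field of a translate of this wall. If $d_2=d_3$, the condition $\alpha\ge C\delta^2$ suffices.*

**(C)** *Fix $d_2/d_3$ and let $a_1$ lie in a compact subset of $(0,\infty)$. There is a constant $c>0$ such that, for every $T\le T_c$ and $0<a_4\le c\delta^2$, every planar wall of least energy has a direction of negative second variation. No planar wall then minimizes $E$.*

The value $b_*\approx0.176$ corresponds to $\tau\approx-120$.

The starting point is that $U$ is a sum of squares at every $T\le T_c$. With $\kappa=1-\frac43b$ and $G=s+\delta g+\kappa g^2$, expansion gives
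$$U=\tfrac14G^2+\tfrac{2b}3f^2g^2+\tfrac{2b}9(3-2b)\,g^2\left(g-\tfrac32\right)^2.\tag6$$
For a profile $\eta\in\eta_0+H^1(\mathbb R)$ on one line, define
$$J_\gamma=\int\left(U+\tfrac12f'^2+\tfrac\gamma2g'^2+\lambda f'g\right).$$
We complete the square as Bogomolny did [7], using $\int f's=-\sqrt2W_0$ and $\int f'g^2=-2\int fgg'$:
$$J_\gamma-W_0=\int\Big[\tfrac12\big(f'+\tfrac G{\sqrt2}\big)^2+\big\{\tfrac\gamma2g'^2+\sqrt2\kappa fgg'+\tfrac{2b}3f^2g^2\big\}+\tfrac{2b}9(3-2b)g^2\big(g-\tfrac32\big)^2\Big].\tag7$$
The form in braces is nonnegative when
$$\gamma\ge\gamma_b=(3-4b)^2/6b.$$
We have $\gamma_{1/2}=\frac13$, $\gamma_b\le1$ for $\frac38\le b\le\frac32$ (that is, $\tau\ge-20$), and $\gamma_b<5$ for $b_*<b\le\frac32$.

The term $\lambda f'g$ is absent from Eq. (2). We shall extract it from the elastic energy by using compatibility in Fourier space, in the spirit of Tartar's method [8]. Write the wave vector as $(k_X,q)$ and put $p=q/k_X$. The Fourier amplitudes of a strain satisfy
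$$\begin{gathered}\varepsilon_{YY}=2p_Y\varepsilon_{XY}-p_Y^2\varepsilon_{XX},\qquad \varepsilon_{ZZ}=2p_Z\varepsilon_{XZ}-p_Z^2\varepsilon_{XX},\\ \varepsilon_{YZ}=p_Y\varepsilon_{XZ}+p_Z\varepsilon_{XY}-p_Yp_Z\varepsilon_{XX}.\end{gathered}\tag8$$
These three components vanish at $q=0$. The first relation and Eq. (1) give
$$(1+p_Y^2)\,\varepsilon_{XX}=2e_6+2p_Y\varepsilon_{XY}.\tag9$$

**To prove (A)**, we first show that every real solution of Eqs. (8) with $\varepsilon_{XY}=0$ obeys
$$g^2\le\left(1/a+12p^2/\alpha\right)|n|_a^2.\tag{10}$$
Put $z=(1-p_Y^2)/(1+p_Y^2)$, so that $|z|\le1$. By Eqs. (1) and (9),
$$\sqrt6\,g=2ze_6-2\varepsilon_{ZZ}=\sqrt3e_1-3\varepsilon_{ZZ}=6ze_6-2\sqrt3e_1.$$
The last form gives $g^2\le(6/a_4+2/a_1)|n|_a^2$, which settles $|p|\ge1$. For $|p|\le1$, average the first two forms with weights $\theta=3a_4/2a$ and $1-\theta$:
$$|g|\le\frac{1-\theta}{\sqrt2}|e_1|+\sqrt{\tfrac23}\Big\{\big[\theta+(3-\theta)p^2\big]|e_6|+(3-\theta)|p||\varepsilon_{XZ}|\Big\}.$$
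The Schwarz inequality and $p^4\le p^2$ then give $g^2\le[1/a+4(3-\theta)p^2/a_4]\,|n|_a^2$. This proves Eq. (10).

At each wave vector with $q\ne0$, choose the phase so that $\hat f$ is real. The contribution to $\int f'g$ then has magnitude $|k_X\hat f\operatorname{Im}\hat g|$, and Eq. (10) applies to $\operatorname{Im}\hat\varepsilon$. At $q=0$ we have $|\hat g|^2\le|\hat n|_a^2/a$ directly. Hence, for any $\nu>0$,
$$\nu\lambda\int f'g\le\frac12\int|n|_a^2+\frac{\nu^2\lambda^2}2\left(\frac{\|f'\|^2}a+\frac{12}\alpha\|\nabla_\parallel f\|^2\right).$$
Take $\nu^2=(1+\lambda^2/a)^{-1}$. Since $\alpha\ge12\lambda^2$,
$$E\ge\int\left(U+\tfrac12\nu^2f'^2+\tfrac12g'^2+\nu\lambda f'g\right).$$
The computation of Eq. (7) applies on each line, with $f'$, $W_0$ and the cross term $fgg'$ each multiplied by $\nu\le1$. Thus $E\ge\nu W_0$. The upper bound in Eq. (5) is the energy of $\mathbf u_0$.

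**To prove (B)**, we need three more properties of a profile on one line. Let $b\ge b_*$, and let $\gamma\ge1$ exceed $\gamma_b$ by a fixed margin. Write $e=\int(U+\frac12|\eta'|^2)$ and $N=J_\gamma-W_0$. Then
$$\Big|\int f'g\Big|\le Ce,\qquad e\le C(1+N),\qquad \inf_h\|\eta-\eta_0(\cdot-h)\|_{H^1}\to0\ \text{ as }N\to0.\tag{11}$$
From here on, $c$ and $C$ denote positive constants that may change from line to line.

To see this, note that $|G|\ge\frac14$ when $|f|\le\frac12$ and $|g|\le\frac1{10}$. Therefore
$$|g|\le2|fg|+4|g||G|\quad\text{and}\quad U\ge cg^2\qquad\text{for }|g|\le\tfrac1{10}.\tag{12}$$
Let $\omega(g)$ be smooth, equal to $g$ near zero and zero for $|g|\ge\frac1{40}$, with $|\omega|\le|g|$. Then $\int f'g=\int f'\omega-\int f(1-d\omega/dg)g'$. Equations (6) and (12) give
$$\Big|\int f'g\Big|\le0.3\,e+C\|fg\|\sqrt e,$$
which implies the first property. The second follows because $e\le J_\gamma+\sqrt2\,|\int f'g|$ and, by Eq. (7), $\|fg\|^2+\|g'\|^2\le CN$.

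Now let $N\to0$. The integral of $|gg'|$ over the set $|g|\le\frac1{10}$ is at most $C\sqrt{eN}$, so $\sup|g|\to0$. Equation (12) gives $\|g\|\to0$, and Eq. (7) gives $\|f'+s/\sqrt2\|\to0$. Thus the scalar energy $\int(\frac12f'^2+\frac14s^2)$ tends to its minimum. Minimizing sequences for this standard kink problem converge in $H^1$ to $f_0$ after translation, which gives the third property.

Suppose now that (B) is false. It then fails along a sequence of parameters for which $b$ converges and one of the following holds:

- $\alpha\to\infty$ (the stiff case);
- $d_2=d_3$, $\delta\to0$ and $\delta^2/\alpha\to0$ (the soft case).

Fix $\gamma\in[1,5)$ above the limit of $\gamma_b$, taking $\gamma=1$ in the soft case. We show in five steps that (B) holds far along the sequence. All constants and all $o(1)$ terms are independent of $\mathbf u$ and of its periods.

*The first step constructs the wall.* Put $\sigma=|\delta|/(1+a)$, which tends to zero, and $s_0=f_0^2-\frac34$. With $f=f_0+\xi$, Eqs. (4) read
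$$\begin{aligned}(-\partial_X^2+3f_0^2-\tfrac34)\,\xi&=-\delta f_0g+\dots,\\ (-D\partial_X^2+s_0+\tfrac12+2b+a)\,g&=\lambda f_0'-\delta f_0\xi+\dots,\end{aligned}$$
where the dots are quadratic and cubic in $(\xi,g)$. We take $\xi$ odd and $g$ even, and use the norm $\|(1+X^2)^2\,\cdot\,\|_{H^2}$.

The first operator is invertible on odd functions, because its isolated zero mode $f_0'$ is even. The second has an inverse of norm at most $C/(1+a)$. For large $a$ this is immediate, and for $D=1$ it follows from $-\partial_X^2+s_0\ge-\frac38$. The weight is harmless because the Green functions decay exponentially.

If $g$ is given a large fixed weight relative to $\xi$, iteration is a contraction on a ball of radius $O(\sigma)$. It yields a solution, of energy $W$, with
$$\eta_*=\eta_0+O(\sigma),\qquad ag_*=\lambda f_0'+O(\sigma),\qquad W=W_0+o(1).\tag{13}$$
Let $\mu=\int g_*/\sqrt3$. The function $g_*-\mu f_*'$ is even and has zero integral, so it is the second derivative of an even decaying function $\phi$. By Eq. (13),
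$$g_*=\mu f_*'+\phi'',\qquad |\mu|+|a\mu-\lambda|+(1+a)\|\phi\|_{H^2}\le C\sigma.\tag{14}$$

*The second step locates the wall on each line $(Y,Z)=\text{const}$.* If $f$ is within a small fixed $L^2$ distance of the translates of $f_0$, there is a unique nearest translate $f_0(X-h)$. The position $h$ is a smooth function of $f$ with bounded derivative. Let $\chi$ be a Lipschitz cutoff function of the distance, equal to 1 near the translates and vanishing before $h$ ceases to be defined. For a function $j(X)$ write $[j]=\chi\,j(X-h)$. Then
$$\|\nabla_\parallel[j]\|\le C\|j\|_{H^1}\|\nabla_\parallel f\|.\tag{15}$$

Call a line *regular* if $\chi=1$ and $\sup|\eta-\eta_*(X-h)|\le\rho$, where $\rho$ is a small constant. Put $\Delta=\|\eta-\eta_*(\cdot-h)\|_{H^1}^2$ on regular lines and $\Delta=1+e$ on the others. Define
$$\zeta=\mu f'+[\phi''],\qquad m=n-\zeta n_0,\qquad w=g-[g_*],\qquad \psi=\eta'-[\eta_*'],$$
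$$\mathcal D=\|\nabla_\parallel\eta\|^2+\int|m|_a^2+\langle\Delta\rangle,$$
where $\langle\cdot\rangle$ averages over lines. Note that $\|\psi\|^2\le C\mathcal D$. The quantity $\mathcal D$ vanishes only for translates of the wall, so it suffices to prove $E-W\ge c\mathcal D$.

We shall use the following estimate, valid for odd $j$:
$$\Big|\int[j]\,\partial_Yf\Big|\le C\|j\|_{H^1}\mathcal D.\tag{16}$$
To obtain it, differentiate $\int[j]\{f-f_*(X-h)\}\,dX$ with respect to $Y$ and average, which gives zero. The term in which $f_*$ is differentiated vanishes, because $jf_*'$ is odd. The term in which $[j]$ is differentiated is bounded by Eq. (15), because $\|f-f_*(\cdot-h)\|^2\le C\Delta$ wherever $\chi\ne0$.

*The third step treats the dilatational and shear energy.* Let $r=g-(1-\theta)e_1/\sqrt2-\theta\sqrt{2/3}\,e_6$. Then, identically,
$$\tfrac12|n|_a^2=\tfrac12|m|_a^2+a\zeta g-\tfrac12a\zeta^2-a\zeta r.\tag{17}$$
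We claim that $a\int\zeta r=o(1)\mathcal D$.

By Eq. (1), $r$ is a combination of $\varepsilon_{YY}$ and $\varepsilon_{ZZ}$ with bounded coefficients, so $\hat r=0$ at $q=0$. For $q\neq0$,
$$\hat r=S\hat f+O\big(|p||\hat m|+p^2|\hat\zeta|\big),\qquad S=S_0p_Y+O(p^2),\tag{18}$$
with $S$ real and bounded, and $S_0$ a bounded constant. For $|p|\le1$ this follows from Eqs. (8) and (9). For $|p|>1$, use Eq. (9) with $\varepsilon_{YY}=\varepsilon_{XX}-2e_6$ and $\varepsilon_{ZZ}=\sqrt3e_1-\varepsilon_{XX}-\varepsilon_{YY}$.

Since $\zeta=(\mu f+[\phi'])'$, we have $\||p|\hat\zeta\|\le C\sigma\|\nabla_\parallel f\|$. The remainder in Eq. (18) therefore contributes at most $C|\delta|(\alpha^{-1/2}+\sigma)\mathcal D=o(1)\mathcal D$.

In the term with $S$, the part $\mu f'$ of $\zeta$ contributes exactly zero, because $ik_XS|\hat f|^2$ is imaginary. For the part $[\phi'']$ we use $k_X^2S=S_0k_Xq_Y+O(q^2)$. Its contribution is at most
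$$Ca\Big|\int[\phi']\,\partial_Yf\Big|+Ca\|\nabla_\parallel[\phi]\|\,\|\nabla_\parallel f\|\le C\sigma\mathcal D$$
by Eqs. (14) to (16). This proves the claim.

*The fourth step treats the gradient energy.* It rests on the fact that strains with $n=0$ are sums of plane waves along 110 directions [9]. Fix a large $K$. Let $\Gamma$ be the Fourier multiplier equal to $\operatorname{diag}(1,\gamma)$ for $|k_X|\le K$ and to a small constant $c_1$ for $|k_X|>K$. We claim that
$$\int\mathcal F_{sg}\ge\frac12\int\big\{\eta'\cdot\mathsf D\eta'+\psi\cdot(\Gamma-\mathsf D)\psi\big\}+c_1\|\nabla_\parallel\eta\|^2-\Big(o(1)+\frac CK\Big)\mathcal D,\tag{19}$$
with $c_1$ and $C$ independent of $K$. In the soft case this is trivial, since $\Gamma\le\mathsf D$.

In the stiff case, the two mixed products in Eq. (3) have equal integrals. By Eqs. (15) and (16), we may replace $g$ by $w$ in the mixed and tangential terms at a cost $o(1)\mathcal D$.

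For $|k_X|>K$ we may also subtract $[f_>]$ from $f$ in those terms, where $f_>$ is the high-frequency part of $f_*$. The cost is $C\mathcal D/K$, because $\|f_>\|_{H^1}\le C/K$. At these frequencies the resulting pair has $X$ derivative $\psi$, and the claim follows from the positive definiteness of $\mathcal F_{sg}$.

For $|k_X|\le K$, put $\tilde n=n-[g_*]n_0=m+\mu(f'-[f_*'])n_0$, so that $\|\tilde n\|^2=o(1)\mathcal D$. Let $y=|\hat{\tilde n}|+|p|\,|\widehat{[g_*]}|$. The integral of $k_X^2y^2$ over these frequencies is $o(1)\mathcal D$. Let $k_X^2\Phi$ be the gradient energy of the mode $(\hat f,\hat w)$. It suffices to find $M$ and $c_1$ such that
$$\Phi-\tfrac12|\hat f|^2+My^2\ge\tfrac\gamma2|\hat w|^2+c_1p^2\big(|\hat f|^2+|\hat w|^2\big).\tag{20}$$
For large $|p|$ this again follows from positive definiteness. For bounded $p$, Eqs. (8) give
$$(1+p_Y^2)\hat w-2\sqrt3p_Y\hat f=O(y),\qquad (p_Z^2-2)\hat w=O(y),\qquad p_Z(\sqrt3\hat f-p_Y\hat w)=O(y).$$

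Suppose that Eq. (20) failed along a sequence of modes with $M\to\infty$ and $c_1\to0$. Normalize them by $|\hat w|^2+p^2|\hat f|^2=1$. Then $\Phi-\frac12|\hat f|^2$ is bounded, so $y\to0$. In a subsequential limit $\hat w\ne0$, since otherwise $p\hat f=0$ as well. Hence $p_Z^2=2$, $\sqrt3\hat f=p_Y\hat w$ and $p_Y^2=1$.

This limit is the twinning shear of another 110 plane. By cubic symmetry,
$$\Phi=\tfrac12(1+p^2)\big(|\hat f|^2+|\hat w|^2\big)=\tfrac83|\hat w|^2.$$
Thus $\Phi-\frac12|\hat f|^2=\frac52|\hat w|^2$, which contradicts $\gamma<5$. This proves Eq. (19).

Combining Eqs. (17) and (19), we obtain
$$E\ge\langle L\rangle+c_1\|\nabla_\parallel\eta\|^2+\frac12\int|m|_a^2-\Big(o(1)+\frac CK\Big)\mathcal D,\tag{21}$$
where $L$ depends only on the profile along one line:
$$L=\int\Big\{U+\tfrac12\eta'\cdot\mathsf D\eta'+\tfrac12\psi\cdot(\Gamma-\mathsf D)\psi+a\zeta g-\tfrac12a\zeta^2\Big\}\,dX.$$

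*The fifth step shows that $L-W\ge c\Delta$, with $c$ independent of large $K$.* On a regular line, take $h=0$ and write $\eta=\eta_*+(\xi,w)$. Then $\psi=(\xi',w')$ and $\zeta=g_*+\mu\xi'$. Also $\xi\perp f_0'$, by the choice of $h$ and parity. The terms linear in $(\xi,w)$ cancel by Eqs. (4). Up to an error $(C\rho+o(1))\Delta$, we are left with
$$L-W\simeq\int\Big\{\tfrac12(\xi,w)\cdot\nabla^2U(\eta_0)(\xi,w)+\lambda\xi'w+\tfrac12\psi\cdot\Gamma\psi\Big\}.$$
With $\Gamma$ replaced by the identity, this form equals
$$H=\frac12\int\Big\{(\xi'+\sqrt2f_0\xi+\lambda w)^2+w'^2+\big[s_0+2b(2-b)\big]w^2\Big\}.$$

Since $2b(2-b)>\frac38$, the last two terms control $\|w\|_{H^1}^2$. The operator $\partial_X+\sqrt2f_0$ is bounded below on the complement of its kernel $f_0'$. So $H\ge c\|(\xi,w)\|_{H^1}^2-C(\int\xi f_0')^2$. We apply this to the low-frequency part of $(\xi,w)$, where $\Gamma\ge1$. The high-frequency part has $L^2$ norm at most $\sqrt\Delta/K$, and its derivative is controlled by $c_1$. Hence $L-W\ge c\Delta$ for small $\rho$ and large $K$.

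On an irregular line, Eqs. (11) and (14) and the bound $\|(\Gamma-\mathsf D)\eta_*'\|\le o(1)+C/K$ give
$$L-W\ge\Lambda-\Big(o(1)+\frac CK\Big)(1+e),\qquad \Lambda=\int\big(U+\tfrac12\eta'\cdot\Gamma\eta'+\lambda f'g\big)-W_0.$$
Let $\eta_K$ be the low-frequency part of $\eta$. Then $\|\eta-\eta_K\|\le\sqrt{2e}/K$ and $\sup|\eta-\eta_K|\le\sqrt{2e/K}$. Let $\bar\eta$ be $\eta_K$ with each component clipped to $[-R,R]$. Given $\rho_1>0$, we can choose $R$ and then $K$ so large that
$$\Big|\int f'g-\int\bar f'\bar g\Big|\le\rho_1e,\qquad J_\gamma[\bar\eta]-W_0\le\Lambda+\rho_1e.\tag{22}$$
The three terms of $J_\gamma$ are estimated as follows.

- The gradient term of $\bar\eta$ is at most $\frac12\int\eta'\cdot\Gamma\eta'$.
- For large $R$, clipping does not raise $U$. By Eq. (6), $\sqrt U$ is Lipschitz on $[-R,R]^2$. So $\int U(\bar\eta)\le\int U(\eta)+C_Re/K$.
- Filtering changes $\int f'g$ by at most $2e/K$. Clipping changes it by at most the integral of $|f_K'||\eta_K|$ over the set $|\eta_K|\ge R$. On that set $|\eta_K|\le2|\eta-\eta_K|+C\sqrt{U(\eta)}/R$, because $U$ grows quartically.

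We also have $e\le C(W_0+\Lambda+\sqrt2\,|\int f'g|)$. Applying Eq. (11) to $\bar\eta$ and using Eq. (22) with $\rho_1$ small, we get $e\le C(1+\max(\Lambda,0))$.

If $\Lambda\le\rho_1$, then $e\le C$ and $J_\gamma[\bar\eta]-W_0\le C\rho_1$. By Eq. (11), $\bar\eta$ is then close to a translate of $\eta_0$, so no clipping has occurred. For small $\rho_1$ and large $K$, the line would be regular. Irregular lines therefore have $\Lambda>\rho_1$, and so $\Lambda\ge c\rho_1(1+e)$.

We choose $\rho$, $\rho_1$, $R$ and $K$ in this order, and then go far along the sequence. Equation (21) gives $E-W\ge c\mathcal D$, which proves (B).

**To prove (C)**, we may assume $a_4\le1$. The planar potential $U+\frac12ag^2$ grows at infinity and has exactly two zeros, both nondegenerate. A connecting profile of least energy therefore exists [10]. Let $\eta=(f,g)$ be any such profile, with energy $W\le W_0$, translated so that $f(0)=0$.

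The energy bounds $\sup|\eta|$, $\|\eta'\|$, $\|g\|$ and $\|s\|$. Replacing $f$ by $|f|\operatorname{sgn}X$ gives another minimizer, which agrees with $\eta$ at large $X$. By uniqueness for Eqs. (4) the two coincide. Hence $\|f-\frac{\sqrt3}2\operatorname{sgn}X\|\le C$. We next show that
$$\|g\|_{H^2}\le C|\delta|,\qquad \|g'\|\ge c|\delta|.\tag{23}$$

Near $T_{BK}$ we have $\gamma_b\le D$, so
$$W_0\ge W=J_D+\tfrac12a\|g\|^2-\lambda\int f'g\ge W_0+\tfrac12a\|g\|^2-C|\delta|\,\|g\|.$$
This gives $\|g\|\le C|\delta|$, a bound that is trivial away from $T_{BK}$. The equation $Dg''=\frac12\delta s+O(|g|)$ then bounds $g''$. On a fixed interval about $X=0$ we have $s\le-\frac12$. Testing the same equation with a bump function there gives $\sup|g|\ge c|\delta|$. Since $\sup g^2\le\|g\|\|g'\|$, Eq. (23) follows.

For small $t>0$ put $q=t|\delta|$, and perturb the displacement by a multiple of
$$\begin{aligned}v_X&=\big(\sqrt6+t\sqrt{2/3}\big)\,g\cos qZ,\\ v_Y&=\sqrt2\,\{f(X)-f_0(q^2X)\}\cos qZ,\\ v_Z&=-(t/q)\sqrt{2/3}\;g'\sin qZ.\end{aligned}$$
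This corrugates the wall along [001]. The change in $\eta$ is $(\eta'+\varphi)\cos qZ$, with $\varphi=(-q^2f_0'(q^2X),\,tg')$. The change in $e_1$ is $\sqrt2g'\cos qZ$.

Let $B$ be the second-variation form of $\int(U+\frac12\eta'\cdot\mathsf D\eta')\,dX$. Differentiating Eqs. (4) gives $B(\eta',j)=-a\int g'j_2$ for every $j=(j_1,j_2)$. Therefore
$$B(\eta'+\varphi,\eta'+\varphi)\le-a(1+2t)\|g'\|^2+C(q^2+t^2\delta^2).$$
Omitting the common factor $\frac12$ from the average over $Z$, the remaining contributions are:

- at most $Cq^2$ from the $Z$ gradients;
- $2a_1\|g'\|^2\le a\|g'\|^2$ from the dilatation;
- at most $Ca_4$ from the shears, since $t\|g''\|/q$ and $q\|f-f_0(q^2\,\cdot)\|$ are bounded.

The total is at most $-ct\delta^2+C(t^2\delta^2+a_4)$. It is negative when $t$ is a small constant and $a_4\le t^2\delta^2$. This proves (C).

We now compare with Ref. [2]. The stiff limit suggested there holds for planar walls at every $T\le T_c$ and every $d_2/d_3$. Indeed,
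$$U=\tfrac14(s+\delta g)^2+\tfrac12f^2g^2+\tfrac14g^2\left(g-1-\tfrac23b\right)^2-\tfrac58\kappa^2g^2,\qquad|\kappa|\le1.$$
Drop the two middle terms, add $\frac12ag^2$ and minimize over $g$. For $a>\frac54$ this leaves a scalar kink problem, and the least planar energy obeys
$$W_0\left[1+\delta^2/(2a-\tfrac52)\right]^{-1/2}\le W\le W_0.$$

Equation (13) also gives the volume change in the wall of a stiff crystal:
$$\frac{\Delta V}V=\frac{3\sqrt6}8\,\frac{\delta\,e_{30}}a\left\{\operatorname{sech}^2\big(\sqrt{3/8}\,X\big)+O(1/a)\right\}.$$
The prefactor varies with temperature as $(2b-1)/b^3$. It changes sign at $T_{BK}$ and is largest at $\tau=-2$.

For Fe-Pd, CJ use $T_c=268.6$ K, $T_0=265$ K and a stiffness equivalent to $a=200$ at $T_c$. Then $\tau=-2$ is 257.8 K, in agreement with the maximum near 258 K that they found numerically. The two bounds in Eq. (5) differ by at most 0.5% between 193 K and $T_c$, and they apply there if $\alpha\ge0.12a$. Absolute zero is at $\tau\approx-74$, so the temperature range of (B) includes the whole tetragonal phase.

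We have not evaluated the constants in (B) and (C), so (B) does not by itself certify a particular alloy. Minimality for $b\le b_*$, the exact threshold between (B) and (C), and the effect of finite strains remain open.

In summary, for $b>b_*$ the planar twin wall of a stiff cubic-tetragonal ferroelastic is the unique three-dimensional minimizer, whatever the lateral size of the system. Away from $T_{BK}$, a small shear modulus makes it unstable. For isotropic gradient energy, the shear modulus needed to keep the wall flat near $T_{BK}$ is of exact order $(T-T_{BK})^2$.

---

[1] G. R. Barsch and J. A. Krumhansl, Phys. Rev. Lett. **53**, 1069 (1984). Reference [3] also cites their ICOMAT-92 proceedings paper for twin-wall solutions; we have not seen it.

[2] S. H. Curnoe and A. E. Jacobs, Phys. Rev. B **62**, R11925 (2000); arXiv:cond-mat/0004387.

[3] A. E. Jacobs, S. H. Curnoe and R. C. Desai, arXiv:cond-mat/0302388.

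[4] S. Conti, I. Fonseca and G. Leoni, Commun. Pure Appl. Math. **55**, 857 (2002); S. Conti and B. Schweizer, Arch. Ration. Mech. Anal. **179**, 413 (2006).

[5] W. Jin and R. V. Kohn, J. Nonlinear Sci. **10**, 355 (2000); R. Ignat and A. Monteil, arXiv:1804.07502.

[6] Z. Geng, arXiv:2607.19671.

[7] E. B. Bogomolny, Sov. J. Nucl. Phys. **24**, 449 (1976).

[8] L. Tartar, in *Nonlinear Analysis and Mechanics: Heriot-Watt Symposium*, Vol. IV (Pitman, 1979).

[9] G. Dolzmann and S. Müller, Meccanica **30**, 527 (1995); A. Capella and F. Otto, Proc. R. Soc. Edinburgh A **142**, 273 (2012).

[10] A. Zuniga and P. Sternberg, arXiv:1604.03645.
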